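# Non-existence of a large deviations rate function for Lyapunov exponents of quadratic maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct Collet–Eckmann quadratic maps whose finite-time Lyapunov exponents, distributed according to Lebesgue measure, obey no Large Deviation Principle. We also show that generalized Lyapunov exponents of negative order need not exist for such maps.

## 1. Introduction

The Lyapunov exponent is the basic measure of instability in a chaotic system. An observation of finite length sees only a finite-time exponent, which fluctuates with the initial point. It is customary to describe these fluctuations by a rate function, or by exponential growth rates of moments of the derivative, called generalized Lyapunov exponents [Fuj83, BPPV85, GBP88]. Both descriptions presuppose that certain limits exist. For the rate function, this is the content of the Large Deviation Principle (LDP).

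For smooth expanding maps the logarithm of the derivative is continuous, and the LDP for the exponent follows from the classical theory [Kif90]. A critical point makes this observable unbounded. Keller and Nowicki [KN92] obtained large deviations results for Collet–Eckmann maps in a neighborhood of the mean, and local results for Hölder observables hold for wide classes of non-uniformly hyperbolic systems [MN08, RY08]. The full LDP for empirical measures was proved by Chung, Rivera-Letelier and Takahasi [CRT19] for topologically exact multimodal maps. Takahasi and Tsujii [TT] proved it for every $S$-unimodal map with a non-flat critical point, and gave a non-transitive bimodal counterexample. Thus every continuous observable satisfies the LDP under every quadratic map. These results do not decide whether the Lyapunov exponent does. We show that it need not, even under the Collet–Eckmann condition. We know of no earlier example of this kind.

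Let $X=[-1,1]$ and
$$f_a(x)=a(1-x^2)-1,\qquad 1<a\le 2 .$$
This map is affinely conjugate to the logistic map $2a\,x(1-x)$. We call $a$ *Collet–Eckmann* if $\liminf_n\frac1n\log|(f_a^n)'(f_a(0))|>0$. We call $a$ *preperiodic* if the orbit of $0$ is finite and $0$ is not periodic. Lebesgue measure is denoted by $|\cdot|$. Put
$$\lambda_n(x)=\frac1n\log|(f_a^n)'(x)|.$$
The *LDP holds for the Lyapunov exponent* if there is a lower semicontinuous function $I\colon\mathbb R\to[0,\infty]$ such that
$$\liminf_{n\to\infty}\frac1n\log|\{\lambda_n\in G\}|\ge-\inf_G I,\qquad \limsup_{n\to\infty}\frac1n\log|\{\lambda_n\in C\}|\le-\inf_C I$$
for all open sets $G$ and closed sets $C$. In this case, and even if the second bound is required only for compact $C$, both of the local rates
$$I^-(\alpha)=-\lim_{\varepsilon\to0}\limsup_{n\to\infty}\frac1n\log|\{|\lambda_n-\alpha|<\varepsilon\}|,$$
$$I^+(\alpha)=-\lim_{\varepsilon\to0}\liminf_{n\to\infty}\frac1n\log|\{|\lambda_n-\alpha|<\varepsilon\}|$$
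equal $I(\alpha)$.

**Theorem A** (Failure of the LDP). *Every neighborhood of a preperiodic parameter $a_*<2$ contains uncountably many Collet–Eckmann parameters $a$ with the following property. There exists $\alpha_0>0$ such that*
$$I^-(\alpha)<I^+(\alpha)\quad\text{for every }\alpha\le\alpha_0 .$$
*In particular, the LDP does not hold for the Lyapunov exponent of $f_a$.*

The failure thus occurs on a whole half-line, which includes positive values of the exponent.

The generalized Lyapunov exponent of order $-t$ is, up to normalization, the exponential growth rate of
$$Z_n(a,t)=\int_X|(f_a^n)'(x)|^{-t}\,dx .$$
This integral is infinite for $t\ge1$. The second theorem shows that the growth rate can fail to exist on all but an arbitrarily small part of the range $0<t<1$.

**Theorem B** (Non-existence of generalized Lyapunov exponents). *For any $\eta\in(0,1)$, the parameters in Theorem A can be chosen so that*
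$$\liminf_{n\to\infty}\frac1n\log Z_n(a,t)<\limsup_{n\to\infty}\frac1n\log Z_n(a,t)\quad\text{for every }t\in[\eta,1).$$

Our construction uses exponentially close returns of the critical point, which do not occur for Lebesgue typical Collet–Eckmann parameters [AM05]. We make no claim about typical parameters, or about reference measures other than Lebesgue measure.

The paper is organized as follows. In §2 we study preperiodic maps and introduce a summability condition. In §3 we show that this condition bounds $Z_n$ from above, and we give a criterion for it to survive a perturbation. In §4 we state the key perturbation result and deduce both theorems. That result is proved in §5.

The mechanism is a chain of returns. The critical point comes back close to itself, on the side for which the returning fold does not cover it. It then repeats almost the same excursion $L$ times before it escapes. Each excursion magnifies the distance from the critical value by a large factor $D$. The escape is fast enough to preserve the summability condition, so that at very late times the set where the derivative is at most $D^{1/2}$ decays at a rate corresponding to measure about $D^{-3/2}$ per chain length. After $L-1$ excursions, however, this set contains an interval of length about $D^{-1}$.

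Slow passages near an almost periodic critical point were used by Johnson [Joh87] and by Hofbauer and Keller [HK90]. The recovery of derivatives along the critical orbit is in the spirit of Benedicks and Carleson [BC85]. The last step, which interleaves two families of parameters having different exponential rates, is the device used in [TT, §5].

## 2. Preliminaries

In §2.1 we recall standard properties of preperiodic maps. In §2.2 we compare an arbitrary backward orbit with a backward orbit of the critical point. In §2.3 we introduce the summability condition.

Unless stated otherwise, preimages are real. Real preimages of points of $X$ lie in $X$. We often use that $f_a$ is even and that $|f_a'(x)|\le4|x|$.

### 2.1. Preperiodic maps

Let $a$ be preperiodic and write $f=f_a$. The set $P=\{f^k(0):k\ge1\}$ is finite and does not contain $0$.

**Lemma 2.1.** *The following hold.*

(a) *All periodic orbits are repelling, and $\bigcup_nf^{-n}(0)$ is dense in $X$.*

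(b) *There are $c,\lambda>0$ such that $|(f^n)'(z)|\ge ce^{\lambda n}$ for all $n$ and all $z\in f^{-n}(0)$.*

(c) *Let $0<2\delta_0<\operatorname{dist}(0,P\cup\partial X)$. Each $z\in f^{-n}(0)$ lies in an interval $W_z$ which $f^n$ maps diffeomorphically onto $[-\frac32\delta_0,\frac32\delta_0]$. For fixed $n$ these intervals are disjoint. The numbers $|W_z|\,|(f^n)'(z)|$ are bounded away from $0$ and $\infty$.*

*Proof.* As a complex polynomial, $f$ is postcritically finite and has no superattracting cycle in $\mathbb C$. Hence all its cycles are repelling, $X$ lies in the Julia set, and $f$ expands an orbifold metric near the Julia set by a uniform factor [Mil06, §14 and §19]. The density of this metric is bounded below, finite off $P$, and integrable on $X$. This gives (b).

If an interval contained no preimage of $0$, all iterates would be injective on it, and the lengths of its images in this metric would be unbounded. This proves (a).

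Finally, all inverse branches of $f^n$ are univalent on the disc $\{|y|<2\delta_0\}$. So (c) follows from Koebe's distortion theorem. ∎

It follows that every open subinterval of $X$ contains some $W_z$.

### 2.2. Comparison of backward orbits

**Lemma 2.2.** *Let $f=f_a$ be preperiodic. There are $C,k_0$ with the following property. For each $y\in X$ there exist $k\le k_0$ and, for each $n\ge1$, an injection $z\mapsto z'$ from $\{z\in f^{-n}(y):(f^n)'(z)\neq0\}$ into $f^{-n-k}(0)$ such that*
$$|(f^n)'(z)|\ \ge\ C^{-1}\max\Big\{\operatorname{dist}(y,P)^{1/2},\ \min_{0\le j<n}|f^j(z)|\Big\}\,|(f^{n+k})'(z')| .$$

*Proof.* Cover $X$ by finitely many complex discs $B(y_0,\delta)$, with $y_0\in X$ and $\delta<1$, such that $B(y_0,2\delta)\cap P\subset\{y_0\}$. In each component of $(X\cap B(y_0,\delta))\setminus\{y_0\}$ fix a preimage of $0$. Let $k_0$ be the largest order of these preimages. Given $y$, take a disc containing it. Let $y'\in f^{-k}(0)$ be the chosen point on the same side of $y_0$ as $y$, taking either side if $y=y_0$.

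Let $V$ be the component containing $z$ of the complex preimage of $B(y_0,2\delta)$ under $f^n$. The only possible critical value of $f^n|_V$ is $y_0$. Hence $f^n=y_0+\Phi^d$ on $V$, where $\Phi$ is a conformal map onto a disc centered at $0$. An orbit passes through $0$ at most once, so $d\le2$. If $d=2$, then $y\ne y_0$.

Lift the segment from $y$ to $y'$ under $f^n$, starting at $z$, and let $z'$ be the endpoint of the lift. The lift is real and meets no critical point, so $z\mapsto z'$ is injective. Koebe's theorem gives $|\Phi'(z')|\le C|\Phi'(z)|$. Since $|(f^k)'(y')|\le4^{k_0}$, this proves the lemma when $d=1$.

When $d=2$ it gives
$$|(f^n)'(z)|\ge C^{-1}|y-y_0|^{1/2}\,|(f^{n+k})'(z')|.$$
In this case $y_0\in P$, so $|y-y_0|\ge\operatorname{dist}(y,P)$. Moreover, for some $j<n$ the uniformly bounded holomorphic function $f^j\circ\Phi^{-1}$ vanishes at $0$. By Schwarz's lemma, $|f^j(z)|\le C|\Phi(z)|=C|y-y_0|^{1/2}$. ∎

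### 2.3. Admissible parameters

From now on $\eta\in(0,1)$ is fixed and $s=1+\eta$. Let $\kappa>0$; its value will be chosen in §4.2. A parameter $a$ is *admissible* if it is preperiodic and
$$\sum_{n=0}^\infty\ \sum_{z\in f_a^{-n}(0)}\left(\frac{e^{\kappa n}}{|(f_a^n)'(z)|}\right)^{s}<\infty. \tag{2.1}$$

**Lemma 2.3.**

(a) *A given preperiodic parameter is admissible for all sufficiently small $\kappa$.*

(b) *If $a$ is admissible and $f_a^k(x)=x$, then $|(f_a^k)'(x)|\ge e^{\kappa k}$.*

*Proof.* By Lemma 2.1(c), the sums $\sum_{z\in f_a^{-n}(0)}|(f_a^n)'(z)|^{-1}$ are bounded in $n$. By Lemma 2.1(b), the inner sum in (2.1) is therefore $O(e^{(s\kappa-\eta\lambda)n})$. This proves (a).

For (b), take a preimage of $0$ close to $x$. Pull it back $j$ times by the local inverse of $f_a^k$ that fixes $x$. We obtain a preimage of $0$ of order $jk+O(1)$, at which the derivative is comparable to $|(f_a^k)'(x)|^j$. The terms of (2.1) are bounded, so (b) follows on letting $j\to\infty$. ∎

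## 3. Upper bounds and their persistence

In §3.1 we bound $Z_n$ at admissible parameters. In §3.2 we reduce the admissibility of a perturbation to an estimate near the critical point.

### 3.1. Key upper bound

**Proposition 3.1.** *If $a$ is admissible, there is $C>0$ such that*
$$Z_n(a,t)\le\frac{C}{1-t}\,e^{-(1+t)\kappa n}\qquad\text{for all }n\ge1\text{ and }t\in[\eta,1).$$

*Proof.* Write $f=f_a$ and $\sigma=1+t\in[s,2)$. The $\ell^\sigma$ norm is at most the $\ell^s$ norm, so (2.1) gives
$$\sum_{z\in f^{-n}(0)}|(f^n)'(z)|^{-\sigma}\le Ce^{-\sigma\kappa n}.$$
By a change of variables and Lemma 2.2,
$$Z_n(a,t)=\int_X\sum_{z\in f^{-n}(y)}|(f^n)'(z)|^{-\sigma}\,dy\le Ce^{-\sigma\kappa n}\int_X\operatorname{dist}(y,P)^{-\sigma/2}\,dy .$$
Since $P$ is finite, the last integral is $O(1/(1-t))$. ∎

**Lemma 3.2.** *Fix $n$. On the open set of parameters with $f_a^j(0)\neq0$ for $1\le j\le n$, the function $Z_n(a,t)$ is jointly continuous in $a$ and $t\in[0,1)$.*

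*Proof.* For such $a$, all complex zeros $z_j(a)$ of $(f_a^n)'=\prod_{j<n}(-2af_a^j)$ are simple. Locally in $a$ they remain separated, and the integrand is at most $C\sum_j|x-z_j(a)|^{-t}$. These functions are uniformly integrable when $t$ stays away from $1$. ∎

### 3.2. A criterion for admissibility

**Proposition 3.3.** *Let $b$ be admissible and let $\kappa'>\kappa$. For every sufficiently small $\delta>0$ there is a neighborhood of $b$ in which every preperiodic parameter $a$ with the following property is admissible.*

(R) *For each $x\in(0,\delta)$ there is $r=r(x)\ge1$ such that $f_a^r$ is injective on $[0,x]$ and $|(f_a^r)'(x)|\ge e^{\kappa'r}$.*

*Proof.* **Step 1: Orbits away from the critical point.** Put $E_0=1$. For $n\ge1$ let
$$E_n(a,y)=\sum_z\left(\frac{e^{\kappa n}}{|(f_a^n)'(z)|}\right)^s,$$
where $z$ runs over the points of $f_a^{-n}(y)$ with $|f_a^j(z)|\ge\delta$ for $0\le j<n$.

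The function $E_n$ is upper semicontinuous in $(a,y)$. Indeed, a limit of such points $z$ satisfies the same conditions. Distinct points cannot have the same limit, because the derivative at the limit is non-zero.

Lemma 2.2 and (2.1) have two consequences for the parameter $b$. First, there is $C_0$, independent of small $\delta$, such that $\sum_nE_n(b,y)\le C_0$ for $|y|\le\delta$. This holds because such $y$ stay away from the postcritical set of $f_b$. Second, for fixed $\delta$ we have $\sup_{y\in X}E_n(b,y)\to0$ as $n\to\infty$.

Choose $n_0$ for which this supremum is less than $1/2$. By upper semicontinuity and compactness, all $a$ near $b$ satisfy
$$\sup_{y\in X}E_{n_0}(a,y)\le\frac12,\qquad \sup_{|y|\le\delta}\ \sum_{n<n_0}E_n(a,y)\le C_0+1 .$$
The chain rule then gives $E_{n+n_0}(a,y)\le\frac12E_n(a,y)$. Hence
$$\sum_{n=0}^\infty E_n(a,y)\le C_1:=2C_0+2\qquad\text{for }|y|\le\delta. \tag{3.1}$$

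**Step 2: Orbits starting near the critical point.** Assume (R), and put $r(-x)=r(x)$. Since $1\le|(f_a^r)'(x)|\le4^r\delta$, we have $r(x)\ge\log_4(1/\delta)$. By the injectivity in (R), for given $r$ and $y$ at most two points $x$ satisfy $r(x)=r$ and $f_a^r(x)=y$. Therefore, for every $y\in X$,
$$\sum_{x:\ f_a^{r(x)}(x)=y}\left(\frac{e^{\kappa r(x)}}{|(f_a^{r(x)})'(x)|}\right)^s\le\theta:=2\sum_{r\ge\log_4(1/\delta)}e^{-s(\kappa'-\kappa)r}. \tag{3.2}$$
We take $\delta$ so small that $C_1\theta<1$.

**Step 3: Concatenation.** Let $z\in f_a^{-n}(0)$. Follow its orbit until it first lies in $(-\delta,\delta)$, say at the point $x$. If $x=0$, the time is $n$, since $0$ is not periodic. Otherwise follow it for $r(x)$ more steps. This does not take us beyond time $n$, because $(f_a^{r(x)})'(x)\neq0$.

Repeating this, we split the orbit into segments counted alternately in (3.1) and (3.2). The first and last segments are of the type (3.1), possibly of length zero. Summing backward from $0$ bounds the series (2.1) by $\sum_{k\ge0}C_1^{k+1}\theta^k<\infty$. ∎

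## 4. Quadratic maps without a rate function

In §4.1 we mark two periodic orbits and state the key perturbation result. In §4.2 we deduce Theorems A and B from it.

### 4.1. Key perturbation

Fix a preperiodic parameter $a_*<2$, and $\delta_0$ as in Lemma 2.1(c). Let $o$ be a periodic point on the critical orbit of $f_{a_*}$. Since $a_*<2$, it lies in the interior of $X$. Some $W_z$ is contained in $(0,\delta_0)$, so there is also a periodic point $p\in(0,\delta_0)$. Let $\ell$ be twice the product of the periods of $o$ and $p$.

Let $A$ be a small open interval around $a_*$. For $q\in\{o,p\}$ and $a\in A$, denote by $q_a$ the continuation of $q$. Put
$$\mu_a=(f_a^\ell)'(q_a)>1,\qquad \chi_a(q)=\ell^{-1}\log\mu_a .$$
We assume that $p_a$ stays in a compact subset of $(0,\delta_0)$.

Koenigs' theorem [Mil06, §8] gives $\rho>0$ and embeddings $\psi_a\colon[-\rho,\rho]\to X$, analytic in both variables and with non-vanishing derivative, such that
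$$\psi_a(0)=q_a,\qquad f_a^\ell(\psi_a(y))=\psi_a(\mu_ay)\quad\text{if }|\mu_ay|\le\rho. \tag{4.1}$$
Each of the intervals $\psi_{a_*}((0,\rho/2))$ and $\psi_{a_*}((-\rho/2,0))$ contains some $W_z$. After shrinking $A$, we obtain the following for both choices of $q$.

(H) Each of $(0,\rho/2)$ and $(-\rho/2,0)$ contains a closed interval $Y$ with the following property. There is $j\ge0$ such that, for all $a\in A$, the map $F_a=f_a^j\circ\psi_a$ is a diffeomorphism on $Y$ whose image contains $[-\delta_0,\delta_0]$ in its interior.

**Proposition 4.1.** *Let $b\in A$ be admissible, and suppose its critical orbit contains $q_b$, where $q\in\{o,p\}$. Let $L\ge3$ be an integer with*
$$(L+3)\kappa<\min\{\chi_b(q),\chi_b(p)\}.$$
*Then there are admissible parameters $a_N\neq b$ converging to $b$, integers $n_N\to\infty$, and numbers $D_N,C>1$ such that:*

(a) *the critical orbit of $f_{a_N}$ contains $p_{a_N}$;*

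(b) $\dfrac1{n_N}\log D_N\to\dfrac{\chi_b(q)}{L-1}$;

(c) *for $|x|\le1/D_N$,*
$$C^{-1}D_N^{3/2-2^{1-L}}|x|\le|(f_{a_N}^{n_N})'(x)|\le CD_N^{3/2-2^{1-L}}|x| .$$

We will also use the following theorem of Nowicki and Sands [NS98], stated here for our family. *If there is $\lambda>0$ such that $|(f_a^k)'(x)|\ge e^{\lambda k}$ whenever $f_a^k(x)=x$, then $a$ is Collet–Eckmann.*

### 4.2. Proofs of Theorems A and B

Put $\chi=\chi_{a_*}(p)$. For an integer $L\ge5$ set
$$\kappa=\frac{\chi}{L+4},\qquad\omega=\frac{\chi}{L-2}.$$
We fix $L$ so large that $a_*$ is admissible (Lemma 2.3(a)), that $6\kappa<\min\{\chi_{a_*}(o),\chi\}$, and that
$$\frac\omega\kappa<\min\left\{\frac98,\ \frac{1+\eta}{1+\eta/2}\right\}. \tag{4.2}$$
Shrink $A$ so that its closure lies in the prescribed neighborhood of $a_*$, and so that
$$(L+3)\kappa<\chi_a(p)<(L-1)\omega\qquad\text{for }a\in A. \tag{4.3}$$

Let $\mathcal Q$ be the set of admissible $a\in A$ whose critical orbit contains $p_a$. Proposition 4.1, applied with $b=a_*$, $q=o$ and with $3$ in place of $L$, shows that $\mathcal Q$ is non-empty. By (4.3), the proposition applies at every $b\in\mathcal Q$ with $q=p$ and our value of $L$. In particular, the closure $\mathcal K$ of $\mathcal Q$ is a non-empty perfect compact set.

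For integers $k>1/(1-\eta)$ we define three sets of parameters.

- $\mathcal U_k$ consists of those $a$ for which there are $n\ge k$ and $\beta\in(\omega+\frac\kappa4,\frac32\omega)$ with
$$\left|\frac1n\log\left|\frac{(f_a^n)'(x)}{x}\right|-\beta\right|<\frac1k\qquad\text{for all }|x|\le e^{-\omega n}.$$
Here $(f_a^n)'(x)/x$ is regarded as a polynomial.

- $\mathcal V_k$ consists of those $a$ for which there is $n\ge k$ with $f_a^j(0)\ne0$ for $1\le j\le n$ and
$$\frac1n\log Z_n(a,t)<-(1+t)\kappa+\frac1k\qquad\text{for all }t\in\Big[\eta,1-\frac1k\Big].$$

- $\mathcal W_k$ consists of those $a$ such that $|(f_a^j)'(x)|>e^{\kappa j/2}$ whenever $1\le j\le k$ and $f_a^j(x)=x$.

All these sets are open, by compactness and Lemma 3.2. Proposition 3.1 and Lemma 2.3(b) show that $\mathcal V_k$ and $\mathcal W_k$ contain $\mathcal Q$.

We check that $\mathcal U_k\cap\mathcal Q$ is dense in $\mathcal Q$. Let $b\in\mathcal Q$ and put $\tau=\chi_b(p)/(L-1)$. By (4.3), $\kappa<\tau<\omega$. By (4.2), the number $\beta=(\frac32-2^{1-L})\tau$ lies in $(\omega+\frac\kappa4,\frac32\omega)$. For large $N$ we have $e^{-\omega n_N}\le1/D_N$, so Proposition 4.1 gives $a_N\in\mathcal U_k\cap\mathcal Q$.

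By Baire's theorem, $\mathcal K\cap\bigcap_k(\mathcal U_k\cap\mathcal V_k\cap\mathcal W_k)$ is residual in $\mathcal K$, hence uncountable. Let $a$ belong to this set. It is Collet–Eckmann by the theorem of Nowicki and Sands.

*Proof of Theorem B.* Let $t\in[\eta,1)$. Membership in all the sets $\mathcal V_k$ gives
$$\liminf_{n\to\infty}\frac1n\log Z_n(a,t)\le-(1+t)\kappa. \tag{4.4}$$
At a time $n$ supplied by $\mathcal U_k$, we have $|(f_a^n)'(x)|\le e^{(\omega/2+1/k)n}$ for $|x|\le e^{-\omega n}$. Integrating over this interval gives
$$\limsup_{n\to\infty}\frac1n\log Z_n(a,t)\ge-\Big(1+\frac t2\Big)\omega .$$
The function $(1+t)/(1+t/2)$ is increasing. So (4.2) implies $(1+t/2)\omega<(1+t)\kappa$. ∎

*Proof of Theorem A.* Put $\alpha_0=\kappa/4$ and let $\alpha\le\alpha_0$. For $t\in[\eta,1)$, Markov's inequality gives
$$|\{\lambda_n<\alpha+\varepsilon\}|\le e^{t(\alpha+\varepsilon)n}Z_n(a,t).$$
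Using (4.4), and letting $\varepsilon\to0$ and $t\to1$, we obtain $I^+(\alpha)\ge2\kappa-\alpha$.

Now take $n$ and $\beta$ supplied by $\mathcal U_k$. Then $\alpha-\beta<-\omega$. On the set
$$\tfrac12e^{(\alpha-\beta)n}\le|x|\le e^{(\alpha-\beta)n}$$
we have $|\lambda_n(x)-\alpha|<2/k$. This set has measure $e^{(\alpha-\beta)n}\ge e^{(\alpha-3\omega/2)n}$. Hence $I^-(\alpha)\le\frac32\omega-\alpha$. Finally, $\frac32\omega<2\kappa$ by (4.2). ∎

## 5. A chain of close returns

This section proves Proposition 4.1. In §5.1 we choose the parameters $a_N$. In §5.2 we estimate orbits along the chain of returns. In §5.3 we verify property (R), and in §5.4 we conclude.

Throughout, $N$ is a large integer. We write $u\asymp v$ if $u/v$ lies between two positive constants independent of $N$ and of the point considered. These constants, and those denoted by $C$ or $O(1)$, may depend on $b$ and $L$. The symbols $\psi_a$ and $\mu_a$ refer to the point $q$.

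### 5.1. Choice of the parameter

Fix $m\ge1$ with $f_b^m(0)=q_b$. Since $0$ is not periodic for $f_b$, it is a non-degenerate critical point of $f_b^m$. So there is $\delta_1>0$ such that, for $a$ near $b$ and $|x|\le\delta_1$,
$$f_a^m(x)=\psi_a\big(e(a)+\zeta_a(x)\big).$$
Here $e$ is analytic and $e(b)=0$. The function $\zeta_a$ is even, $\zeta_a(0)=0$, and $\zeta_a'(x)/x$ has constant sign and absolute value $\asymp1$. By (4.1),
$$f_a^{m+\ell k}(x)=\psi_a\big(\mu_a^k(e(a)+\zeta_a(x))\big) \tag{5.1}$$
whenever the argument on the right lies in $[-\rho,\rho]$.

The function $e$ does not vanish identically. Otherwise $f_a^{m+\ell}(0)$ and $f_a^m(0)$ would be equal as polynomials in $a$, although their degrees differ. Take $b'>b$ so close to $b$ that $e$ has no zero in $(b,b']$. Choose $Y$ and $j$ from (H) so that the points of $Y$ have the same sign as $e$ on $(b,b']$. Put
$$i=m+\ell N+j,\qquad D=\mu_a^N .$$

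As $a$ moves from $b$ to $b'$, the quantity $De(a)$ moves from $0$ to a point outside $[-\rho,\rho]$. Thus there is a closed subinterval of $(b,b']$ on which it stays in $Y$ and runs from one endpoint of $Y$ to the other. On this subinterval $e(a)=O(1/D)$, so the subinterval tends to $b$ as $N\to\infty$. In particular,
$$\frac1i\log D\to\chi_b(q). \tag{5.2}$$

Let $h=\pm f_a^i$, where the sign is that of $F_a'\cdot\zeta_a'(x)/x$. By (H), there is a smaller parameter interval on which $h(0)$ stays in $[0,\delta_0]$ and runs from one of these endpoints to the other.

For $a$ in this interval, (5.1) and (H) show that $h(x)$ increases with $x\ge0$ until it reaches $\delta_0$. Let $\xi=\xi(a)\ge0$ be the point where it does so. Then $\xi\le CD^{-1/2}$ and
$$h'(x)\asymp Dx,\qquad h(x)-h(0)\asymp Dx^2\qquad\text{for }0<x\le\xi. \tag{5.3}$$

Define $\bar h=h$ on $[0,\xi]$ and $\bar h=\delta_0$ on $[\xi,\infty)$. This function is continuous in $(a,x)$. It fixes $\delta_0$, because $\xi<\delta_0$. The number $\bar h^L(0)$ equals $0$ at one end of the parameter interval and $\delta_0$ at the other. By the intermediate value theorem, there is a parameter $a=a_N$ with $\bar h^L(0)=p_a$.

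We fix this parameter and write $f=f_a$ and $c_k=\bar h^k(0)$. None of $c_0,\dots,c_L$ equals $\delta_0$. Since $f$ is even and $h$ is increasing on $[0,\xi]$, it follows that
$$0=c_0<c_1<\dots<c_{L-1}<\xi,\qquad c_L=p_a,\qquad c_k=|f^{ki}(0)| .$$
Thus the critical orbit lands on the repelling cycle of $p_a$. So $a_N$ is preperiodic and Proposition 4.1(a) holds.

### 5.2. Estimates along the chain

For $0<x\le\xi$ put $x_0=x$, and put $x_{k+1}=h(x_k)$ as long as $x_k\le\xi$. Then $x_k=|f^{ki}(x)|\ge c_k$ for $k\le L$. We rescale by setting
$$u_k=Dc_k,\qquad v_k=Dx_k .$$

**Lemma 5.1.** *For large $N$ the following hold.*

(a) *$u_k\asymp D^{2^{k-L}}$ for $1\le k\le L$.*

(b) *If $1\le k\le L$ and $x_0,\dots,x_{k-1}\le\xi$, then $f^{ki}$ is injective on $[0,x]$, and*
$$v_1\asymp u_1+v_0^2,\qquad v_k\asymp v_1^{2^{k-1}},\qquad|(f^{ki})'(x)|\asymp\frac{v_0v_k}{v_1}.$$

(c) *If $0<x\le1/D$, then $x_k<\xi$ for $k<L$, and*
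$$x_k-c_k\asymp\frac{v_0^2}{u_1}\,c_k\qquad\text{for }1\le k\le L .$$

*Proof.* By (5.3),
$$u_{k+1}\asymp u_1+u_k^2,\qquad v_{k+1}\asymp u_1+v_k^2 .$$
If $u_1$ were less than $1$, then $u_L$ would be bounded independently of $N$. This is impossible, because $u_L=Dp_a\asymp D$. Hence $1\le u_1\le u_k\le v_k$ for $k\ge1$, and so
$$u_{k+1}\asymp u_k^2,\qquad v_{k+1}\asymp v_k^2\qquad(k\ge1).$$
This proves (a) and the first two estimates in (b).

By (5.3) and the chain rule, $|(f^{ki})'(x)|\asymp v_0v_1\cdots v_{k-1}$. Since $v_l\asymp v_{l+1}/v_l$ for $l\ge1$, the product telescopes to the third estimate. Injectivity holds because $h$ is increasing on $[0,\xi]$.

For (c), first note that for $k<L$ we have $h(\xi)-h(c_k)\ge\delta_0-p_a$, while $h'\le CD^{1/2}$ on $[0,\xi]$. Hence
$$\xi-c_k\ge C^{-1}D^{-1/2}\ge C^{-2}c_k. \tag{5.4}$$
In particular $x\le1/D<\xi$. By (5.3), $x_1-c_1\asymp Dx^2=(v_0^2/u_1)c_1$.

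Suppose the estimate holds for some $k<L$. As $v_0\le1$ and $u_1\to\infty$, we have $x_k=(1+o(1))c_k$. So $x_k<\xi$ by (5.4). Then
$$x_{k+1}-c_{k+1}\asymp Dc_k(x_k-c_k)\asymp\frac{v_0^2}{u_1}\,Dc_k^2\asymp\frac{v_0^2}{u_1}\,c_{k+1}.$$
This completes the induction. ∎

### 5.3. Recovery of derivatives

Choose $\kappa'$ and $\bar\chi$ with
$$(L+3)\kappa<(L+3)\kappa'<\bar\chi<\min\{\chi_b(q),\chi_b(p)\}.$$
For large $N$, both $\chi_a(q)$ and $\chi_a(p)$ exceed $\bar\chi$. By (5.2), also $i\le\bar\chi^{-1}\log D$.

**Lemma 5.2.** *For every sufficiently small $\delta>0$, property* (R) *holds for $a_N$ when $N$ is large.*

*Proof.* Fix $\gamma\in(0,1)$, independent of $N$, so small that
$$D\xi^2>\gamma,\qquad \gamma|\zeta_a(x)|\le\frac\rho2\,x^2\quad\text{for }|x|\le\delta_1 .$$
The first inequality can be arranged by (5.4). Decreasing $\delta_1$, we may assume $\delta_1^2\le\gamma$. We distinguish three ranges of $x$.

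**Case 1:** $\sqrt{\gamma/D}\le x\le\delta_1$. Let $k$ be the largest integer with $\mu_a^kx^2\le\gamma$. Then $0\le k\le N$. Since $|\mu_a^ke(a)|\le\rho/2$, formula (5.1) is valid on $[0,x]$. With $r=m+\ell k$, the map $f^r$ is injective on $[0,x]$, and
$$|(f^r)'(x)|\asymp\mu_a^kx\asymp\frac1x,\qquad r\le\min\Big\{i,\ m+\frac2{\bar\chi}\log\frac1x\Big\}. \tag{5.5}$$
Since $2\kappa'/\bar\chi<1$, this gives (R) for all $x<\delta$ in this range, provided $\delta$ is small. The required smallness does not depend on $N$.

**Case 2:** $1/D<x<\sqrt{\gamma/D}$. Let $K\ge1$ be the first index with $Dx_K^2\ge\gamma$. The earlier points $x_k$ are less than $\xi$. Also $K\le L$, because $x_k\ge c_k$ and $c_L\asymp1$.

If $x_K\le\delta_1$, follow the first $Ki$ iterates by those given by (5.5) for the point $x_K$. If $x_K>\delta_1$, stop after $Ki$ iterates. In either case we obtain $r\le(K+1)i$ such that $f^r$ is injective on $[0,x]$. By Lemma 5.1(b),
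$$|(f^r)'(x)|\asymp\frac{v_0v_K}{v_1}\cdot\frac1{x_K}=\frac{Dv_0}{v_1}.$$

Here $1<v_0<D^{1/2}$. If $K=1$, then $v_1/v_0\le C(u_1+v_0)\le CD^{1/2}$. If $K\ge2$, then $v_1^{2^{K-2}}\asymp v_{K-1}<D^{1/2}$, so $v_1\le CD^{2^{1-K}}$. Thus
$$|(f^r)'(x)|\ge C^{-1}D^{\theta_K},\qquad\text{where }\theta_1=\tfrac12\text{ and }\theta_K=1-2^{1-K}\text{ for }K\ge2 .$$

The ratio $\theta_K/(K+1)$ equals $1/4$ for $K=1$ and $1/6$ for $K=2$. For $K\ge3$ it is at least $1/(K+3)$. So it is always at least $1/(L+3)$, and
$$\kappa'r\le\frac{\kappa'(K+1)}{\bar\chi}\log D\le\frac{(L+3)\kappa'}{\bar\chi}\,\theta_K\log D .$$
The factor $(L+3)\kappa'/\bar\chi$ is less than $1$. Hence (R) holds in this range for large $N$.

**Case 3:** $0<x\le1/D$. Put $\Delta=x_L-p_a$. By Lemma 5.1, $\Delta\asymp v_0^2/u_1$, which tends to $0$ as $N\to\infty$, and
$$|(f^{Li})'(x)|\asymp\frac{v_0D}{u_1}\asymp\frac\Delta x .$$
The map $f^{Li}$ sends $[0,x]$ injectively onto $\pm[p_a,x_L]$.

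Apply (4.1) at the point $p$, iterating $[p_a,x_L]$ until its length in the linearizing coordinate is about to exceed $\rho/2$. This takes at most $\bar\chi^{-1}\log(1/\Delta)+O(1)$ steps. It is injective and multiplies the derivative by a factor $\asymp1/\Delta$. Since $f$ is even, the same holds for $-[p_a,x_L]$.

We have $1/\Delta\asymp u_1/(D^2x^2)\le C/x^2$ and $\log D\le\log(1/x)$. The total time $r$ therefore satisfies
$$|(f^r)'(x)|\asymp\frac1x,\qquad r\le\frac{L+2}{\bar\chi}\log\frac1x+O(1).$$
As $(L+2)\kappa'<\bar\chi$ and $x\le1/D$, property (R) holds in this range for large $N$. ∎

### 5.4. Proof of Proposition 4.1

Fix $\delta$ small enough for both Proposition 3.3 and Lemma 5.2. The parameters $a_N$ are preperiodic, differ from $b$, and converge to $b$. Hence they are admissible for large $N$. Assertion (a) was proved in §5.1.

Put $n_N=(L-1)i$ and $D_N=D$. Then (b) follows from (5.2). For $0<x\le1/D$, Lemma 5.1(c) gives $v_k\asymp u_k$ for $1\le k\le L$. By Lemma 5.1(a) and (b),
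$$|(f^{n_N})'(x)|\asymp\frac{v_0\,u_{L-1}}{u_1}\asymp D^{3/2-2^{1-L}}x .$$
Since $f$ is even, this proves (c). ∎

## References

[AM05] A. Avila and C. G. Moreira, Statistical properties of unimodal maps: the quadratic family, *Ann. of Math.* 161 (2005), 831–881.

[BC85] M. Benedicks and L. Carleson, On iterations of $1-ax^2$ on $(-1,1)$, *Ann. of Math.* 122 (1985), 1–25.

[BPPV85] R. Benzi, G. Paladin, G. Parisi and A. Vulpiani, Characterisation of intermittency in chaotic systems, *J. Phys. A* 18 (1985), 2157–2165.

[CRT19] Y. M. Chung, J. Rivera-Letelier and H. Takahasi, Large deviation principle in one-dimensional dynamics, *Invent. Math.* 218 (2019), 853–888.

[Fuj83] H. Fujisaka, Statistical dynamics generated by fluctuations of local Lyapunov exponents, *Prog. Theor. Phys.* 70 (1983), 1264–1275.

[GBP88] P. Grassberger, R. Badii and A. Politi, Scaling laws for invariant measures on hyperbolic and nonhyperbolic attractors, *J. Stat. Phys.* 51 (1988), 135–178.

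[HK90] F. Hofbauer and G. Keller, Quadratic maps without asymptotic measure, *Comm. Math. Phys.* 127 (1990), 319–337.

[Joh87] S. D. Johnson, Singular measures without restrictive intervals, *Comm. Math. Phys.* 110 (1987), 185–190.

[KN92] G. Keller and T. Nowicki, Spectral theory, zeta functions and the distribution of periodic points for Collet–Eckmann maps, *Comm. Math. Phys.* 149 (1992), 31–69.

[Kif90] Y. Kifer, Large deviations in dynamical systems and stochastic processes, *Trans. Amer. Math. Soc.* 321 (1990), 505–524.

[MN08] I. Melbourne and M. Nicol, Large deviations for nonuniformly hyperbolic systems, *Trans. Amer. Math. Soc.* 360 (2008), 6661–6676.

[Mil06] J. Milnor, *Dynamics in One Complex Variable*, third edition, Annals of Mathematics Studies 160, Princeton University Press, 2006.

[NS98] T. Nowicki and D. Sands, Non-uniform hyperbolicity and universal bounds for $S$-unimodal maps, *Invent. Math.* 132 (1998), 633–680.

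[RY08] L. Rey-Bellet and L.-S. Young, Large deviations in non-uniformly hyperbolic dynamical systems, *Ergodic Theory Dynam. Systems* 28 (2008), 587–612.

[TT] H. Takahasi and M. Tsujii, Existence of large deviations rate function for any $S$-unimodal map, arXiv:1908.07716.
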